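\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A} \nc{\BC}{\mathbb C} \nc{\BP}{\mathbb P}
\nc{\BQ}{\mathbb Q} \nc{\BZ}{\mathbb Z}
\nc{\CO}{\mathcal O} \nc{\CI}{\mathcal I} \nc{\CP}{\mathcal P}
\nc{\CE}{\mathcal E}
\nc{\fg}{\mathfrak g} \nc{\fq}{\mathfrak q} \nc{\fn}{\mathfrak n}
\nc{\fL}{\mathfrak L} \nc{\fN}{\mathfrak N} \nc{\fP}{\mathfrak P}
\nc{\fU}{\mathfrak U} \nc{\fV}{\mathfrak V}
\nc{\tN}{\widetilde{\mathfrak N}}
\nc{\bC}{\mathbf C} \nc{\bX}{\mathbf X} \nc{\bD}{\mathbf D}
\nc{\bs}{\mathbf s}
\nc{\sB}{\mathsf B} \nc{\sF}{\mathsf F} \nc{\sK}{\mathsf K}
\nc{\sL}{\mathsf L} \nc{\sS}{\mathsf S}
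\nc{\Bun}{\on{Bun}} \nc{\Sym}{\on{Sym}} \nc{\Conf}{\on{Conf}}
\nc{\IC}{\on{IC}} \nc{\Loc}{\on{Loc}} \nc{\Gr}{\on{Gr}}
\nc{\Fl}{\on{Fl}} \nc{\Maps}{\on{Maps}} \nc{\Exp}{\on{Exp}}
\nc{\Log}{\on{Log}} \nc{\ct}{\on{ct}} \nc{\triv}{\on{triv}}
\nc{\ch}{\check h} \nc{\hL}{\widehat\Lambda}

\begin{document}

\title[Uhlenbeck spaces and rational curves]
{Intersection cohomology of Uhlenbeck spaces via counting rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\fU^a_G$ be the Uhlenbeck space of framed $G$-bundles on the plane,
where $G$ is an almost simple simply connected complex group. Braverman,
Finkelberg and Gaitsgory expressed its intersection cohomology sheaf in terms
of the Langlands dual affine Lie algebra.

We give a short proof of their theorem for every $G$, including the monodromy
along the strata. The stalks are obtained from Poincar\'e duality and an
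elementary count of rational curves in the affine flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}

Fix an almost simple simply connected complex group $G$ with Lie algebra $\fg$.
Write $\Bun^a_G$ for the moduli space of $G$-bundles on $\BP^2$ with second
Chern class $a$ and a framing, i.e., a trivialization on the line at infinity.
When such bundles degenerate, part of the Chern class may concentrate at points
of $\BA^2$. Recording these points gives the Uhlenbeck space, an affine cone
$$\fU^a_G=\bigsqcup_{0\le b\le a}\Bun_G^{a-b}\times\Sym^b(\BA^2).$$

The main theorem of Braverman, Finkelberg and Gaitsgory
\cite[Theorem 7.10]{BFG} describes the IC sheaf of $\fU^a_G$ on each stratum in
terms of $\check\fg_{aff}$, the Langlands dual of the affinization of $\fg$.
For $SL_n$ one can use the semismall resolution by torsion-free sheaves
(cf.\ \cite{Ba}, \cite{FGK}), but for other groups there is no symplectic
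resolution (cf.\ \cite{Na2}). The only general proof that we know of is the
original one; later works such as \cite{BFK} and \cite{BFN} take the result as
an input. That proof constructs two families of parabolic Uhlenbeck spaces,
bounds the dimension of certain fibers by studying a boundary divisor,
identifies the components of these fibers with Kashiwara's crystal, and then
establishes five theorems by a joint induction.

We will prove the theorem (Theorem~\ref{main} below) without any of these
steps. The parabolic spaces, whose IC sheaves are also computed in \cite{BFG},
will not be considered.

\ssec{}

Here is the idea. Let $\sK$ be the generating series, in a variable $y$, of the
Poincar\'e polynomials of the IC stalks at the vertices of the cones $\fU^a_G$.
Let $\sL$ be the suitably normalized series of weight polynomials of the spaces
of based maps from $\BP^1$ to the affine Grassmannian. Poincar\'e duality gives
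$$\Log\sL=\overline p-p,\qquad p=q\Log\sK,$$
where $q$ is the class of $\BA^1$, the bar inverts $q$, and $\Log$ is the
plethystic logarithm. Only negative powers of $q$ occur in $p$. So in order to
find $\sK$, {\it it is enough to know $\sL$ up to a factor in
$1+y\BZ[q][[y]]$}.

Up to such a factor the count is easy. The series counting rational curves in
the affine flag variety has a functional equation for each simple reflection,
which comes from counting sections of a ruled surface. These equations
determine it up to a normalizing factor, and that factor is the constant term
of an explicit infinite product. Evaluating it is a case of Macdonald's
constant term conjecture, proved by Cherednik \cite{Ch}. We need only the
evident fact that it contains no negative powers of $q$. Its value comes out at
the end as a by-product.

\ssec{}

Several ingredients are borrowed. Recovering IC stalks from point counts and
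duality is the method of Kazhdan and Lusztig \cite{KL}; it was applied to
symplectic cones in \cite{PW}. The interpretation of instantons as rational
curves is Atiyah's \cite{At}. The functional equations are of the kind proved
by Kapranov for Kac--Moody Eisenstein series, by a method that he attributes to
Drinfeld \cite{Kap}. Lemma~\ref{HL} and the normalizing factor belong to
Macdonald's theory \cite{Ma1}, \cite{Ma2}; see also \cite{MPW}. Factorization
is used as in \cite{BFG}, and the general position argument in
Proposition~\ref{local} is a variant of the one in \cite[Sect.~17]{BFG}.

The closest earlier works are \cite{BFK} and \cite{BGKP}, which go in the
opposite direction. The first deduces a count of rational curves from the
results of \cite{BFG}, and the second observes that this leads to the constant
term identity.

\ssec{}

Part I contains the geometry. In Sections 1 and 2 we define $\fU^a_G$ as a
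closure inside Donaldson's space for $SL_N$, prove that it has the stated
strata, and formulate the theorem. Section 3 reduces the theorem to the stalks
at the vertices.

Part II contains the computation. Section 4 sets up weight polynomials,
Section 5 counts the curves, and Section 6 applies duality. The Appendix
compares our model of $\fU^a_G$ with the quasi-map model.

No result of \cite{BFG} is used in the proof. We rely on the ADHM description
for $SL_N$, standard facts on affine root systems and flag varieties, the
classification of bundles on $\BP^1$, and the formalism of weights.

\bigskip

\centerline{{\bf Part I}: {\Large Geometry of Uhlenbeck spaces}}

\section{Framed sheaves and $G$-bundles}

For a variety $Y$, let $\Conf_r(Y)\subset Y^r$ be the complement of the
diagonals. For a partition $\fP=(d_1\ge\dots\ge d_r)$, let
$\Gamma_\fP\subset S_r$ be the stabilizer of $(d_1,\dots,d_r)$. Thus
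$\Conf_r(Y)/\Gamma_\fP$ parametrizes cycles $\sum d_j\bs_j$ with distinct
$\bs_j\in Y$.

\ssec{The spaces of Gieseker and Donaldson}

Fix $N\ge2$. Let $\tN^k$ be the fine moduli space of framed torsion-free
sheaves on $\BP^2$ of rank $N$ with $c_2=k$, and put
$$\fN^k=\{(B_1,B_2,\imath,\jmath)\mid [B_1,B_2]+\imath\jmath=0\}/\!/GL_k,$$
where $B_1,B_2\in\on{End}(\BC^k)$, $\imath:\BC^N\to\BC^k$ and
$\jmath:\BC^k\to\BC^N$. We will use the following facts; see \cite{Do},
\cite[Chapters 2, 3]{Na1}, \cite{VV}, and \cite{CB} for normality.

\smallskip

\noindent(N1) There is a projective birational map $\pi:\tN^k\to\fN^k$, and
$\fN^k$ is normal. Hence $\pi_*\CO=\CO$, and $\fN^k$ is the affinization of
$\tN^k$.

\smallskip

\noindent(N2) The points of $\fN^k$ are the pairs $(E,Z)$ of a framed vector
bundle and an effective cycle on $\BA^2$ with $c_2(E)+\deg Z=k$, and
$\pi(M)=(M^{**},\on{cycle}(M^{**}/M))$. Addition of a cycle is a morphism
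$\fN^{k-l}\times\Sym^l(\BA^2)\to\fN^k$. For each partition $\fP$ of $l$ it
restricts to a locally closed embedding of
$\Bun^{k-l}_{SL_N}\times\Conf_r(\BA^2)/\Gamma_\fP$.

\smallskip

\noindent(N3) Dilations of $\BA^2$ act by rescaling the matrices. They contract
$\fN^k$ to its vertex $(\CO^N,k\cdot0)$.

\ssec{Jumping lines} \label{jumping}

Choose linear coordinates $(z,t)$ on $\BA^2$ and compactify it to
$\bC\times\bX=\BP^1\times\BP^1$, with boundary $\bD_\infty$. One passes from
$\BP^2$ to this surface by blowing up two points at infinity and contracting
the line through them. So framed sheaves on $\BP^2$ are the same as sheaves on
$\bC\times\bX$ framed along $\bD_\infty$.

A sheaf $M\in\tN^k$ is trivial on a horizontal line $\bC\times t$ exactly when
its restriction, twisted by $\CO(-1)$, has no cohomology. This holds for
$t=\infty$. Hence the determinant of the complex
$R\on{pr}_{\bX*}M(-\infty_\bC\times\bX)$ cuts out an effective divisor
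$\varpi(M)$ on $\BA^1$, whose support is the set of jumping lines. Its degree
is $k$ by Riemann--Roch. This works in families, so by (N1) we get a morphism
$\varpi:\fN^k\to\Sym^k(\BA^1)$. The exact sequence of $M\subset M^{**}$ shows
that $\varpi(E,Z)=\varpi(E)+t(Z)$.

Away from $\bC\times\varpi(M)$, the framing on $\infty_\bC\times\bX$ extends
uniquely to a trivialization $\tau_M$, which is the given framing at
$t=\infty$. This yields two operations, both defined in families.

\smallskip

\noindent{\it Gluing.} If the divisors $\varpi(M_j)$ are disjoint, use the
$\tau_{M_j}$ to form a sheaf $M_1*\dots*M_r$ that equals $M_j$ near
$\bC\times\varpi(M_j)$ and is trivial elsewhere. Conversely, a decomposition of
$\varpi(M)$ into disjoint divisors cuts $M$ uniquely into such pieces. So $*$
is the base change along $\varpi$ of the \'etale map that adds disjoint
divisors. By (N1) and flat base change, it descends to an \'etale map with the
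same description,
\begin{equation} \label{glue}
*:\Bigl(\prod_j\fN^{k_j}\Bigr)_{disj}\to\fN^{\sum k_j},\qquad
(E_j,Z_j)_j\mapsto\Bigl(E_1*\dots*E_r,\sum Z_j\Bigr).
\end{equation}

\noindent{\it Twisting.} For $g\in SL_N[t]$, keep $M$ over $\bC\times\BA^1$,
replace $\tau_M$ by $g\tau_M$, and use the new trivialization to extend the
sheaf over $t=\infty$. This does not change $\varpi(M)$. By (N1) it defines an
automorphism $(E,Z)\mapsto(gE,Z)$ of $\fN^k$.

\smallskip

All of this applies equally to vertical lines.

\ssec{$G$-bundles} \label{Gbundles}

Fix an embedding $G\subset SL_N$, and let $m$ be its Dynkin index. A $G$-bundle
with second Chern class $a$ gives a vector bundle with $c_2=ma$.

A $G$-structure on a vector bundle is a section of a fibration with affine
fiber $GL_N/G$. It is therefore constant along any line on which the bundle is
trivial, and it extends across finite sets. So a framed vector bundle $E$ comes
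from at most one framed $G$-bundle, and the following are equivalent:

\smallskip

\noindent(i) $E$ comes from a framed $G$-bundle;

\noindent(ii) the $G$-structure defined by $\tau_E$ extends across the
horizontal jumping lines;

\noindent(iii) the transition function between $\tau_E$ and its vertical
analogue takes values in $G$.

\smallskip

Condition (iii) can be tested on the Taylor coefficients at $(\infty,\infty)$.
These are regular functions on $\tN^k$, hence on $\fN^k$, and they do not
depend on $Z$. Thus {\it the pairs $(E,Z)$ in which $E$ is a $G$-bundle form a
closed subset of $\fN^k$}. The equivalence also holds in families, so
$\Bun^a_G$ is a closed subscheme of $\Bun^{ma}_{SL_N}$.

For $P\in\Bun^a_G$, the bundle $\fg_P(-\bD_\infty)$ has no sections, since it
has none on a general horizontal line. By Serre duality it has no $H^2$ either.
Hence $\Bun^a_G$ is smooth of pure dimension
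$-\chi(\fg_P(-\bD_\infty))=c_2(\fg_P)=2\ch a$, where $\ch\ge 2$ is the dual
Coxeter number.

\ssec{Bundles with one jumping line} \label{central}

Put $\fL^a=\Bun^a_G\cap\varpi^{-1}(ma\cdot0)$. For $P\in\fL^a$, the pair
$(P,\tau_P)$ is a family, parametrized by $\bC$, of $G$-bundles on $\bX$
trivialized off $0$. In other words, it is a map
$\bC\to\Gr=G((t))/G[[t]]$. This map is {\it based}: it sends $\infty$ to the
unit point. Conversely, a based map defines a framed bundle that can jump only
at $t=0$.

The inverse determinant of cohomology of the associated vector bundle has
degree $m$ on the Schubert line that generates $H_2(\Gr,\BZ)$ \cite{KNR}. By
Riemann--Roch it has degree $ma$ on $\bC$. So $\fL^a$ is the space of based
maps of degree $a$. In particular, $\fL^1\neq\emptyset$.

\section{The strata and the statement of the theorem}

\begin{defn} \label{def}
The Uhlenbeck space $\fU^a_G$ is the closure of $\Bun^a_G$ in $\fN^{ma}$.
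\end{defn}

This is one of the equivalent descriptions in \cite[Sect.~6]{BFG}; see also the
Appendix. The variety $\fU^a_G$ is stable under affine transformations of
$\BA^2$ and, by (ii), under twisting by $G[t]$.

\begin{lem} \label{fact}
The preimage of $\fU^a_G$ under \eqref{glue} is
$(\prod_j\fU_G^{a_j})_{disj}$ if each $k_j$ is of the form $ma_j$, and is empty
otherwise.
\end{lem}

\begin{proof}
By (ii), $E_1*\dots*E_r$ is a $G$-bundle if and only if all the $E_j$ are.
Taking preimages under an \'etale map commutes with taking closures.
\end{proof}

\begin{prop} \label{strat}
The points of $\fU^a_G$ are the pairs $[P,Z]:=(P,mZ)$ with $P\in\Bun_G^{a-b}$,
$Z\in\Sym^b(\BA^2)$ and $0\le b\le a$.
\end{prop}

\begin{proof}
Let $(E,Z')\in\fU^a_G$. By Sect.~\ref{Gbundles}, $E$ is a $G$-bundle. Choose
coordinates in which the points of $Z'$ lie on distinct horizontal lines, and
cut $(E,Z')$ into one piece for each point of $\varpi(E,Z')$. By
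Lemma~\ref{fact}, each piece $(E_j,n_j\bs_j)$ lies in some $\fU^{a_j}_G$. Hence
$n_j=ma_j-c_2(E_j)$ is divisible by $m$.

Conversely, $\fU^1_G$ is non-empty, closed and stable under dilations. By (N3)
it contains $[\triv,0]$, and by translation it contains every $[\triv,\bs]$.
Gluing shows that $[P,Z]\in\fU^a_G$ for any $P$ and general $Z$. By continuity
this holds for all $Z$.
\end{proof}

Thus $\fU^a_G$ is the disjoint union of the smooth locally closed strata
$$\fU_G^{a;\fP}=\Bun^{a-b}_G\times\Conf_r(\BA^2)/\Gamma_\fP,$$
where $\fP=(d_1,\dots,d_r)$ runs over the partitions of all $b\le a$. Given
graded vector spaces $V_1,V_2,\dots$, let $\Gamma_\fP$ permute the factors of
$V_{d_1}\otimes\dots\otimes V_{d_r}$, with the Koszul sign rule. We denote by
$\Loc^\fP(V_\bullet)$ the resulting graded local system on $\fU_G^{a;\fP}$,
regarded as a complex with zero differential.

\ssec{The dual affine algebra} \label{dual}

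Let $\Lambda$ be the coroot lattice of $G$, $\Lambda^+$ its dominant cone, and
$W$ the Weyl group. The coroot lattice $\hL=\Lambda\oplus\BZ\delta$ of
$\fg_{aff}$ is the root lattice of $\check\fg_{aff}$. We write $\alpha_i$ for
the simple coroots of $\fg_{aff}$, $\check\alpha_i$ for its simple roots, and
$|\sum n_i\alpha_i|=\sum n_i$. In particular, $|\delta|=\ch$.

For $n\ge1$, let $\fV_n$ be the sum of the root spaces of $\check\fg_{aff}$
with roots in $\Lambda+n\delta$, and put $\fV=\bigoplus\fV_n$. Each $\fV_n$ is
a finite-dimensional $\check\fg$-module. Take a principal
$\mathfrak{sl}_2\subset\check\fg$ with semisimple element $h$ and lowering
element $f$. The root space of $\nu+n\delta$ has $h$-eigenvalue $2|\nu|$. We
regard these eigenvalues as cohomological degrees on $\fV^f=\ker f$, and set
$$\sS_d=\bigoplus_{i\ge0}\Sym^i(\fV^f)_d\,[2i],$$
where the subscript $d$ refers to the grading by $n$.

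\begin{thm}[Braverman--Finkelberg--Gaitsgory] \label{main}
For every partition $\fP$ of $b\le a$, the restriction of $\IC_{\fU^a_G}$ to
$\fU_G^{a;\fP}$ is isomorphic to $\Loc^\fP(\sS_\bullet)[2\ch(a-b)]$.
\end{thm}

\noindent{\it Remark.}
This is \cite[Theorem 7.10]{BFG}, with the monodromy supplied by the erratum of
2012. There is no further shift by $\dim\Conf_r(\BA^2)$, in agreement with
\cite[Sect.~17]{BFG}. For instance,
$\fU^1_{SL_2}=\BA^2\times\BA^2/\{\pm1\}$, and $\sS_1$ is a line in degree $-4$.

\ssec{} \label{exponents}

Let $\CE_n$ be the multiset of integers $\ell$ such that the irreducible
$\mathfrak{sl}_2$-summands of $\fV_n$ have dimensions $2\ell+1$. We will need
the fact that {\it every $\ell$ is positive}.

Let $\kappa\in\{1,2,3\}$ be the order of twisting of $\check\fg_{aff}$. By
\cite[Proposition 6.3, Corollary 8.3]{Kac}, the real roots are the
$\nu+n\delta$, where $\nu$ is a root of $\check\fg$ that is required to be
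short if $\kappa\nmid n$. The multiplicity of $n\delta$ is the number of simple
roots of $\check\fg$ if $\kappa\mid n$, and the number of short simple roots
otherwise. So the eigenvalues $0$ and $2$ of $h$ have the same multiplicity in
$\fV_n$, and there is no trivial summand.

\section{The IC sheaf along a stratum}

\ssec{}

We use rational coefficients and the following properties of mixed Hodge
modules \cite{Sa}. The functor $(\cdot)^*$ does not raise weights, and
$(\cdot)_*$ does not lower them. A pure complex is the direct sum of its
shifted perverse cohomology objects. The Tate twist
$\IC_a:=\IC_{\fU^a_G}(\ch a)$ is self-dual and pure of weight $0$.

Let $K_a$ be the cohomology of the stalk of $\IC_a$ at the vertex
$[\triv,a\cdot0]$.

\begin{lem} \label{vertex}
We have $K_a=H^\bullet(\fU^a_G,\IC_a)$, and $K_a^j$ is pure of weight $j$. If
$a\ge1$, then $K^j_a=0$ for $j\ge-2$.
\end{lem}

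\begin{proof}
The equality holds because $\fU^a_G$ is a cone, by (N3). In degree $j$, its
left side has weights $\le j$ and its right side has weights $\ge j$. By
translation invariance, $\IC_a$ is constant along the plane
$\{[\triv,a\bs]\}$. This plane lies in the boundary, so the last assertion is
the support condition for an IC sheaf.
\end{proof}

\begin{prop} \label{local}
The restriction of $\IC_a$ to $\fU_G^{a;\fP}$ is isomorphic, compatibly with
weights, to $\Loc^\fP(K_\bullet)[2\ch(a-b)](\ch(a-b))$.
\end{prop}

\begin{proof}
Let $\Omega\subset\fU_G^{a;\fP}$ be the dense open set of points
$[P,\sum d_j\bs_j]$ such that the $\bs_j$ lie on distinct vertical lines, and
$P$ is trivial on these lines. By Lemma~\ref{fact} for vertical lines, gluing
gives a $\Gamma_\fP$-invariant \'etale map
$$\bigl(\Bun_G^{a-b}\times\fU_G^{d_1}\times\dots\times\fU_G^{d_r}\bigr)_{disj}
\to\fU^a_G.$$
The pull-back of $\IC_a$ is the external product of the IC sheaves of the
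factors. This identification is $\Gamma_\fP$-equivariant: it suffices to check
this on the smooth locus, and no signs arise there because all dimensions are
even. Now restrict to the planes $\{[\triv,d_j\bs]\}\subset\fU^{d_j}_G$. We
obtain the assertion over $\Omega$.

Next we show that any point $[P,\sum d_j\bs_j]$ of the stratum is moved into
$\Omega$ by an automorphism of $\fU^a_G$ that preserves the stratum. After a
linear transformation, the $\bs_j$ lie on distinct vertical lines. The
restriction of $(P,\tau_P)$ to the $j$-th line is a point $x_j$ of the product
of the affine Grassmannians at the points of $\varpi(P)$. Twisting by
$g\in G[t]$ fixes the $\bs_j$ and replaces $x_j$ by $gx_j$.

The action on the orbits of the $x_j$ factors through a connected algebraic
group $G(\BC[t]/J)$, for a suitable ideal $J\ne0$. Since $G$ is simply
connected, this group is generated by root subgroups, so $G[t]$ maps onto it.
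For the same reason, each orbit has the unit point in its closure. Triviality
of a bundle on $\bX$ is an open condition. Hence, for each $j$, the elements
$g$ for which $gx_j$ is a trivial bundle form a dense open subset of
$G(\BC[t]/J)$. Any $g$ in the intersection of these subsets will do.

It follows that on the whole stratum the restriction of $\IC_a$ is pure and has
locally constant cohomology sheaves. It is therefore the direct sum of these
sheaves, suitably shifted. Since the stratum is smooth, they are determined by
their restrictions to $\Omega$.
\end{proof}

Theorem~\ref{main} is thus reduced to showing that $K_d$ and $\sS_d$ have the
same graded dimension.

\bigskip

\centerline{{\bf Part II}: {\Large Computation of the stalks}}

\section{Weight polynomials}

\ssec{} \label{exp}

For a finite-dimensional space $V$ graded by degree $j$ and weight $w$, put
$$[V]=\sum(-1)^j\dim V^{j,w}\cdot v^w\in\BZ[v^{\pm1}],\qquad q=v^2.$$
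For mixed Hodge structures we apply this to the associated graded of the weight
filtration. For a variety $Y$ we put $[Y]=[H^\bullet_c(Y)]$. This is additive
over stratifications, multiplicative, and unchanged by bijective morphisms, and
$[\BA^1]=q$. A bar denotes the substitution $v\mapsto v^{-1}$.

Define
$$\Exp\Bigl(\sum_{n\ge1,\,w}c_{w,n}v^wy^n\Bigr)
=\prod_{n\ge 1,\,w}(1-v^wy^n)^{-c_{w,n}}.$$
This operation takes the class of a graded space to that of its symmetric
algebra. It turns sums into products and commutes with the bar. Let $A$ be the
$\BZ$-span of a set of powers of $v$ closed under multiplication. Induction on
$n$ shows that $\Exp$ is a bijection $yA[[y]]\to1+yA[[y]]$; its inverse is
denoted $\Log$. We will use this for $A=\BZ[v^{\pm1}]$, $\BZ[q]$ and
$v^{-3}\BZ[v^{-1}]$.

The next lemma is well known, cf.\ \cite{Ge}, \cite{GLM}.

\begin{lem} \label{conf}
Let $Y$ be a quasi-projective variety, and let $V_1,V_2,\dots$ be spaces as
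above. Then, summing over all partitions,
\begin{multline*}
\sum_\fP\Bigl[\bigl(H^\bullet_c(\Conf_r(Y))\otimes V_{d_1}\otimes\dots\otimes
V_{d_r}\bigr)^{\Gamma_\fP}\Bigr]\,y^{d_1+\dots+d_r}\\
=\Exp\Bigl([Y]\cdot\Log\bigl(1+\sum_{d\ge1}[V_d]y^d\bigr)\Bigr).
\end{multline*}
\end{lem}

\begin{proof}
Invariants are computed by averaging supertraces, and an $n$-cycle has
weight-graded supertrace $[V_d](v^n)$ on $V_d^{\otimes n}$. So the left side
depends only on the classes $[V_d]$. Every Laurent polynomial is the class of
some space. We may therefore assume that $\bigoplus V_d=\Sym^{>0}(U)$ for some
$U=\bigoplus_{d\ge1}U_d$. The right side is then the class of
$$\Sym(H^\bullet_c(Y)\otimes U)
=\bigoplus_n\bigl(H_c^\bullet(Y^n)\otimes U^{\otimes n}\bigr)^{S_n}.$$
Stratify $Y^n$ according to which coordinates coincide. The strata with $r$
distinct coordinates, for all $n$ together, contribute the class of
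$\bigl(H^\bullet_c(\Conf_r(Y))\otimes\Sym^{>0}(U)^{\otimes r}\bigr)^{S_r}$.
The sum over $r$ is the left side.
\end{proof}

\section{Maps to the affine flag variety}

In this section we compute
$$\sL=\sum_{a\ge0}[\fL^a]\,q^{-\ch a}y^a.$$

\ssec{}

Fix a Borel subgroup $B\subset G$. Let $\CI\subset G[[t]]$ be its preimage, and
let $\CP_i\supset\CI$ be the minimal parahoric subgroups of $G((t))$. Put
$\Fl=G((t))/\CI$ and $\Fl_i=G((t))/\CP_i$. We recall some standard facts
\cite[Chapters 7, 13]{Ku}. These spaces are increasing unions of projective
varieties. We have $H_2(\Fl,\BZ)=\hL$, where $\alpha_i$ is the class of
$\CP_i/\CI\simeq\BP^1$. The dual basis is given by globally generated line
bundles. The map $\Fl\to\Fl_i$ is the projectivization of a rank two bundle,
and its relative tangent bundle has degree $\langle\mu,\check\alpha_i\rangle$
on a class $\mu$.

Let $\Maps^\mu$ be the space of based maps $\bC\to\Fl$ of degree $\mu$. It is
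empty unless $\mu\in\sum\BZ_{\ge0}\alpha_i$. A point of $\Maps^{\nu+a\delta}$,
$\nu\in\Lambda$, is a bundle $P\in\fL^a$ together with a $B$-reduction of
$P|_{\bC\times0}$ that is standard at $\infty$ and has degree $\nu$. The last
condition means that the associated bundle with fiber
$\fn=\on{Lie}\,[B,B]$ has root subquotients of degrees
$-\langle\nu,\check\alpha\rangle$, $\check\alpha>0$. Since $\fL^a$ is of finite
type, all these maps land in one projective subvariety of $\Fl$. Hence
$\Maps^\mu$ is of finite type.

We work with power series in the variables $e^{\alpha_i}$, and put
$y=e^\delta$. Define
$$\sF=\sum_\mu[\Maps^\mu]\,q^{-|\mu|}e^\mu,\qquad
\Delta=\prod_{\alpha>0}\frac{1-e^\alpha}{1-qe^\alpha},$$
where $\alpha$ runs over the positive roots of $\check\fg_{aff}$, with
multiplicities. For a series $\Psi$ and $\lambda\in\Lambda^+$, let
$\Psi_{(\lambda)}$ be the coefficient of $e^{-\lambda}$ in $\Psi$; it is a
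series in $y$. The constant term of $\Psi$ is $\ct(\Psi)=\Psi_{(0)}$. Clearly,
\begin{equation} \label{evident}
\ct(\Delta)\in1+y\BZ[q][[y]].
\end{equation}

Let $Q_\lambda\supset B$ be the parabolic subgroup whose Weyl group is the
stabilizer $W_\lambda$ of $\lambda$. In terms of Poincar\'e polynomials,
$[G/Q_\lambda]=W(q)/W_\lambda(q)$.

\begin{lem} \label{HN}
We have $\sL=\sum_{\lambda\in\Lambda^+}[G/Q_\lambda]\,q^{-|\lambda|}\,
\sF_{(\lambda)}$ and $\ct(\sF)=1$.
\end{lem}

\begin{proof}
Let $P\in\fL^a$. By \cite{Gr}, $P|_{\bC\times0}$ is induced from the torus
bundle $\CO(\lambda)$ for a unique $\lambda\in\Lambda^+$. The global sections
of its adjoint bundle generate a bundle $\fq$ of parabolic subalgebras of type
$Q_\lambda$, whose Levi quotient is constant.

Consider a $B$-reduction of degree $-\lambda'$ with $\lambda'\in\Lambda^+$. The
root subquotients of $\fn$ have non-negative degrees, hence no $H^1$. So this
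$B$-bundle is induced from $\CO(\lambda')$. Therefore $\lambda'=\lambda$, and
the reduction is the preimage in $\fq$ of a constant Borel subalgebra of the
Levi quotient. Conversely, every such preimage has degree $-\lambda$.

Thus $\Maps^{a\delta-\lambda}$ maps bijectively onto the set of $P\in\fL^a$ of
type $\lambda$ for which the fiber of $\fq$ at $\infty$ is
$\on{Lie}Q_\lambda$. Now change the framing, using sections of
$G\to G/Q_\lambda$ over the Bruhat cells. We obtain
$$[\fL^a]=\sum_{\lambda\in\Lambda^+}[G/Q_\lambda]\,[\Maps^{a\delta-\lambda}],$$
which is the first assertion. If $\lambda=0$, then $P$ has no horizontal
jumping lines, and so $a=0$. This is the second assertion.
\end{proof}

\begin{prop} \label{count}
We have $\sF=\Delta/\ct(\Delta)$.
\end{prop}

\begin{proof}
Fix a simple affine reflection $s_i$, and put $u=e^{\alpha_i}$. Call a series
$s_i$-invariant if its coefficients at $e^\mu$ and $e^{s_i\mu}$ agree for all
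$\mu\in\hL$. Such series form a closed subring. We first show that
$\sF\cdot\frac{1-qu}{1-u}$ belongs to it.

The copy of $SL_2$ in $\CP_i$ acts transitively on $\CP_i/\CI$. Hence
$(q+1)\sF$ counts the maps $\bC\to\Fl$ that send $\infty$ anywhere into this
line. These are the lifts of based maps $\sigma:\bC\to\Fl_i$, i.e., the
sections of the ruled surfaces $\Sigma_\sigma=\bC\times_{\Fl_i}\Fl$. A section
of degree $\mu$ has self-intersection $\langle\mu,\check\alpha_i\rangle$.

Write $\Sigma_\sigma\simeq\BP(\CO\oplus\CO(n))$ with $n\ge0$. Choose a section
of self-intersection $-n$, and let $\eta\in\hL$ be its degree; then
$s_i\eta=\eta+n\alpha_i$. The complement of this section is the total space of
$\CO(n)$. So any other section is a ratio of coprime binary forms of degrees
$n+j$ and $j$, for some $j\ge0$, and it has degree $s_i\eta+j\alpha_i$. Let
$c_j$ be the class of the variety of such ratios. Without the coprimality
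condition, pairs of forms with non-zero denominator, up to scalars, form a
vector bundle of rank $n+j+1$ over $\BP^j$. Extracting the common factor gives
$$\sum_jc_jx^j=\frac{\sum_jq^{n+j+1}[\BP^j]x^j}{\sum_j[\BP^j]x^j}
=q^{n+1}\frac{1-x}{1-q^2x}.$$

The maps $\sigma$ with a given $\eta$ form a locally closed family $Y_\eta$. It
is of finite type, being the image of $SL_2\times\Maps^\eta$. Vector bundles on
$\BP^1$ split over any field, so $Y_\eta$ has a stratification over whose
pieces the family $\Sigma_\sigma$ is constant. Putting $x=u/q$, we find
$$(q+1)\,\sF=\sum_\eta[Y_\eta]\,q^{-|\eta|}
\Bigl(e^\eta+e^{s_i\eta}\,\frac{q-u}{1-qu}\Bigr).$$
After multiplication by $\frac{1-qu}{1-u}$, the bracket becomes
$$e^\eta\,\frac{1-qu}{1-u}+e^{s_i\eta}\,\frac{1-qu^{-1}}{1-u^{-1}}.$$
This is an $s_i$-invariant polynomial, which proves our claim.

Since $s_i$ permutes the positive roots other than $\alpha_i$, the series
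$\sF/\Delta$ is $s_i$-invariant for every $i$. Its support is thus a union of
orbits of the affine Weyl group, contained in $\sum\BZ_{\ge0}\alpha_i$. An
element $\mu$ of minimal height in such an orbit satisfies
$\langle\mu,\check\alpha_i\rangle\le0$ for all $i$. A positive combination of
the $\check\alpha_i$ vanishes on $\hL$, so all these numbers are zero and
$\mu\in\BZ\delta$. Hence $\sF/\Delta$ is a series in $y$ alone. It is
determined by the equality $\ct(\sF)=1$.
\end{proof}

\ssec{}

To pass from $\sF$ to $\sL$ we need a classical property of Hall--Littlewood
polynomials, which we prove for completeness. Let $\Delta_0$ be the part of the
product $\Delta$ taken over the positive roots of $\check\fg$. Let $\on{ev}$ be
the substitution $e^\nu\mapsto q^{|\nu|}$, $\nu\in\Lambda$.

\begin{lem} \label{HL}
For every Laurent polynomial $\Phi\in\BQ(q)[\Lambda]^W$,
$$\sum_{\lambda\in\Lambda^+}[G/Q_\lambda]\,q^{-|\lambda|}\,
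(\Phi\Delta_0)_{(\lambda)}=\on{ev}(\Phi).$$
\end{lem}

\begin{proof}
Only finitely many coefficients $(\Phi\Delta_0)_{(\lambda)}$ are non-zero. They
determine $\Phi$, because an exponent of minimal height in $\Phi$ is
antidominant and survives in $\Phi\Delta_0$.

For $\lambda\in\Lambda^+$ put
$R_\lambda=\sum_{w\in W}w(e^{-\lambda}\Delta_0^{-1})$. This is an invariant
Laurent polynomial, being an anti-invariant one divided by the Weyl
denominator. We have
$$R_\lambda\Delta_0=\sum_{w\in W}e^{-w\lambda}
\prod_{\alpha>0,\ w^{-1}\alpha<0}\frac{q-e^\alpha}{1-qe^\alpha}.$$
Suppose that $e^{-\nu}$, with $\nu\in\Lambda^+$, occurs in the $w$-th term.
Then $\beta=w\lambda-\nu$ is a sum of roots $\alpha$ from that product. For an
invariant scalar product, these satisfy $(w\lambda,\alpha)\le0\le(\nu,\alpha)$.
So $(\beta,\beta)\le0$, whence $\beta=0$, $\nu=\lambda$ and $w\in W_\lambda$.
Therefore $(R_\lambda\Delta_0)_{(\nu)}$ equals $W_\lambda(q)$ if $\nu=\lambda$,
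and $0$ otherwise. It follows that
$$\Phi=\sum_\lambda\frac{(\Phi\Delta_0)_{(\lambda)}}{W_\lambda(q)}\,R_\lambda.$$
Taking $\Phi=1$ gives $R_0=W(q)$.

Now apply $\on{ev}$. Each term of $R_\lambda$ with $w\ne1$ contains a factor
$1-qe^{-\alpha_i}$, and so vanishes. Hence
$\on{ev}(R_\lambda)=q^{-|\lambda|}\on{ev}(R_0)=q^{-|\lambda|}W(q)$, and the
lemma follows.
\end{proof}

\begin{cor} \label{L}
We have
$$\Log\sL=\sum_{n\ge1}\sum_{\ell\in\CE_n}(q^{\ell+1}-q^{-\ell})\,y^n
-\Log\ct(\Delta).$$
\end{cor}

\begin{proof}
The quotient $\Delta/\Delta_0$ is the product over the roots $\nu+n\delta$ of
$\fV$. It is a series in $y$ whose coefficients are $W$-invariant Laurent
polynomials. By Lemma~\ref{HN}, Proposition~\ref{count} and Lemma~\ref{HL},
$$\ct(\Delta)\cdot\sL=\on{ev}(\Delta/\Delta_0)
=\Exp\Bigl((q-1)\sum_{\nu+n\delta}q^{|\nu|}y^n\Bigr).$$
A summand of $\fV_n$ of dimension $2\ell+1$ contributes
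$(q-1)(q^{-\ell}+\dots+q^\ell)\,y^n$ to the argument of $\Exp$.
\end{proof}

\section{The stalks at the vertices}

\ssec{Duality}

Put
$$\sB=\sum_{a\ge0}[\Bun^a_G]\,q^{-\ch a}y^a,\qquad\sK=\sum_{a\ge0}[K_a]\,y^a.$$

Cut a $G$-bundle into one piece for each horizontal jumping line, and translate
each piece to $t=0$. This shows that $\Bun^a_G$ is the bijective image of the
disjoint union of the varieties
$(\Conf_r(\BA^1)\times\fL^{d_1}\times\dots\times\fL^{d_r})/\Gamma_\fP$, over
the partitions $\fP$ of $a$. Lemma~\ref{conf}, with $Y=\BA^1$ and
$V_d=H^\bullet_c(\fL^d)(\ch d)$, gives
\begin{equation} \label{BL}
\Log\sB=q\Log\sL.
\end{equation}

Next we compute $\sum_a[H^\bullet_c(\fU^a_G,\IC_a)]\,y^a$ in two ways. By
Poincar\'e duality and Lemma~\ref{vertex}, it equals $\overline\sK$. It is also
the sum of the contributions of the strata. These are given by
Proposition~\ref{local}, and Lemma~\ref{conf} with $Y=\BA^2$ and $V_d=K_d$ adds
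them up. The result is
$$\overline\sK=\sB\cdot\Exp(q^2\Log\sK).$$
Put $p=q\Log\sK$. Taking $\Log$, using \eqref{BL} and dividing by $q$, we get
\begin{equation} \label{duality}
\Log\sL=\overline p-p.
\end{equation}

\ssec{Proof of Theorem \ref{main}}

By Lemma~\ref{vertex}, $[K_a]\in v^{-3}\BZ[v^{-1}]$ for $a\ge1$. By
Sect.~\ref{exp}, $p$ therefore involves only negative powers of $v$, and
$\overline p$ only positive ones. So \eqref{duality} says that $-p$ is the part
of $\Log\sL$ with negative powers of $v$.

This part can be read off from Corollary~\ref{L}. The term $\Log\ct(\Delta)$
does not contribute, by \eqref{evident}, and every $\ell$ is positive, by
Sect.~\ref{exponents}. Thus $p=\sum_n\sum_{\ell\in\CE_n}q^{-\ell}y^n$, that is,
$$\sK=\prod_{n\ge1}\prod_{\ell\in\CE_n}\frac1{1-v^{-2\ell-2}y^n}.$$
By purity, the coefficient of $v^jy^d$ on the left is $(-1)^j\dim K^j_d$. The
space $\fV^f_n[2]$ has one basis vector of degree $-2\ell-2$ for each
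$\ell\in\CE_n$, so the coefficient on the right is $\dim\sS_d^j$. Hence $K_d$
and $\sS_d$ have the same graded dimension. By Proposition~\ref{local}, the
theorem is proved. \qed

\medskip

\noindent{\it Remark.}
Substituting $p$ back into \eqref{duality}, \eqref{BL} and Corollary~\ref{L}
gives
$$\sB=\prod_{n\ge1}\prod_{\ell\in\CE_n}\frac{1-q^{1-\ell}y^n}{1-q^{1+\ell}y^n},
\qquad
\ct(\Delta)=\prod_{n\ge1}\prod_{\ell\in\CE_n}
\frac{1-q^{\ell}y^n}{1-q^{\ell+1}y^n}.$$
The second formula is the equal-parameter constant term identity of Macdonald
and Cherednik for $\check\fg_{aff}$. When $G$ is simply laced, each $\CE_n$
consists of the exponents of $G$.

\section{Appendix}

In \cite[Sect.~4]{BFG} the Uhlenbeck space is first introduced by means of
quasi-maps; call that variety $\fU'$. It is shown there to be isomorphic to the
variety of Definition~\ref{def}. We explain how to transfer
Theorem~\ref{main} to $\fU'$ without that comparison, using only the
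description of $\fU'$ that is needed to state the theorem for it.

The variety $\fU'$ is affine and contains $\Bun^a_G$ as a dense open subset.
For each choice of coordinates, a point of $\fU'$ gives a divisor on the
$t$-line and a quasi-map from $\bC$ to the Beilinson--Drinfeld Grassmannian
over that divisor; the quasi-map is a genuine map near $\infty_\bC$. The points
are labelled by pairs $[P,Z]$, as follows: the divisor is
$\frac1m\varpi(P)+t(Z)$, and the quasi-map agrees generically with the map
defined by $(P,\tau_P)$.

In both $\fU'$ and $\fU^a_G$ the boundary has codimension at least
$2\ch-2\ge2$. So both have normalization $\on{Spec}\CO(\Bun^a_G)$, and their IC
sheaves are the direct images of its IC sheaf. It suffices to show that a point
of the normalization receives the same label from the two spaces. The two
finite surjections then have the same fibers, and induce a homeomorphism that
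matches the strata and the IC sheaves.

Write such a point as the limit of an arc $P_\epsilon$ in $\Bun^a_G$. Let its
labels in $\fU^a_G$ and $\fU'$ be $[P,Z]$ and $[P',Z']$. Since $\pi$ is proper,
the arc extends to a family of framed sheaves whose special member has double
dual $P$. Near $\infty_\bC\times\bX$ this family is locally free. So near
$\infty_\bC$ both this family and the family of quasi-maps define maps to the
Beilinson--Drinfeld Grassmannian of $GL_N$. They agree for $\epsilon\ne0$,
hence for $\epsilon=0$, and therefore $P'=P$. Comparing the limits of
$\varpi(P_\epsilon)$ now gives $t(Z')=t(Z)$ for every choice of coordinates.
Hence $Z'=Z$.

\end{document}
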